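\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pp}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Pic}{{\rm Pic}}

\title{A short proof of the classification of\\ triple canonical surfaces of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Mendes Lopes and Pardini \cite{MP}, which classifies the surfaces of general type that have a smooth canonical curve and whose canonical map has degree $3$ onto a surface of minimal degree. Earlier and parallel work on these surfaces is due to Pompilj, Horikawa, Konno, Zucconi and Starnone; an account of it is given in the introduction of \cite{MP}. The statement is the following.

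\begin{thm}\label{Main}
Let $S$ be a minimal surface of general type with $p_g\ge4$.

a) Suppose that the general curve of $|K|$ is smooth and that the canonical map has degree $3$ onto a surface $\Sigma\subset\pp^{p_g-1}$ of degree $p_g-2$. Then $q=0$, $\Sigma$ is a cone, $|K|$ has at most two base points, and $S$ carries a linear pencil $|C|$ with smooth non-hyperelliptic general member. The numerical possibilities are:
$$\begin{array}{c|ccccc}
 &(M_1)&(M_2)&(M_3)&(M_4)&(N)\\ \hline
(K^2,p_g)&(9,5)&(8,4)&(7,4)&(6,4)&(8,4)\\
(C^2,KC)&(1,3)&(1,3)&(1,3)&(1,3)&(2,4)
\end{array}$$
For type $(M_2)$ the class $K$ is not divisible by $2$ in $\Pic(S)$. For type $(N)$ one has $K\equiv2C$, and $|K|$ has two simple base points, one infinitely near to the other.

b) Suppose instead that $S$ carries a linear pencil $|C|$ with smooth non-hyperelliptic general member. If $(C^2,KC)=(1,3)$, then the hypotheses of a) hold and $S$ has one of the types $(M)$. If $(C^2,KC)=(2,4)$, then $K\equiv2C$, $K^2=8$, $p_g=4$ and the canonical map is generically finite of degree $3$ or $4$; when the degree is $3$, the hypotheses of a) hold and $S$ has type $(N)$.

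c) Every surface as in a) is a generically finite triple cover of the cubic cone in $\pp^4$. The covering map is a morphism on $S$ for the types $(M)$, and on the blow-up of $S$ at one point for type $(N)$. All five types occur.
\end{thm}

To our knowledge the proof in \cite{MP} is the only complete one. Its first step has recently been simplified by Mendes Lopes, Pardini and Pignatelli \cite[Prop.~3.2 and 4.1]{MPP}, who show by a parity argument that $\Sigma$ is a cone; for base point free $|K|$ see also \cite{GP}. We use their argument. From \cite{MP} we keep the reduction to a pencil, the count of sections by restriction to $C$, the auxiliary curves $Z$ and $\Gamma$ of section \ref{g3}, and the residue argument of section \ref{g4}. Our proof differs from these papers at four points.

\begin{itemize}
\item Both \cite{MP} and \cite[\S5]{MPP} bound $C^2$ and $KC$ by decomposing a singular canonical curve, after Bombieri and Francia. Here the inequality $KC\ge2C^2$ suffices. In \cite{MP} and \cite[Prop.~3.3]{CLP} it is applied only once $K^2$ is bounded.

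\item In genus $3$, regularity is deduced in \cite{MP} from theorems of Debarre and Horikawa. We give one argument for both genera. It extends the idea of twisting by $\Pic^0(S)$, which \cite{MP} takes from \cite{CFM} for genus $4$.

\item The case $K\equiv3C$, $p_g=4$ is ruled out in \cite{MP} by quoting Zucconi's thesis; see also \cite{Mur}. We rule it out with an alternating form on $H^1(S,\OO_S(C))$. This is a variant of the parity principle for theta characteristics \cite{Mum}, which is applied to similar questions in \cite{MPP}.

\item The examples of \cite{MP} rest on the structure theory of triple covers, and three of them on computer calculations. We use the same kinds of singularities, but impose them on one family of weighted hypersurfaces with separated variables, where everything can be checked by hand. The model of the genus $4$ curves in $\pp(1,3,5)$ appears in \cite[\S4]{CLP}.
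\end{itemize}

No result of the papers just mentioned is assumed. Besides Riemann--Roch, duality, Bertini's theorem, the index theorem and the basic formulae for weighted projective spaces, we use two facts. First, a nondegenerate surface of degree $n\ge2$ in $\pp^{n+1}$ is a smooth rational normal scroll, the Veronese surface, or the cone over a rational normal curve (del Pezzo, see \cite{EH}). Second, $H^1(\OO(-D))=0$ for a nef divisor $D$ with $D^2>0$ on a smooth surface \cite{Ra}; in particular such a $D$, if effective, is connected.

Section \ref{pencil} produces the pencil. Section \ref{common} contains the arguments common to both kinds of pencil, which are then treated in sections \ref{g3} and \ref{g4}. Section \ref{examples} gives the examples and concludes the proof.

\medskip
{\em Notation and conventions:} We work over $\C$. We write $K$, $p_g$, $q$ for the canonical class, geometric genus and irregularity of $S$, and $\phi$ for its canonical map. Linear equivalence is denoted by $\equiv$, and $h^i(L)$ stands for $\dim H^i(S,\OO_S(L))$. A {\em curve} is a nonzero effective divisor. It is {\em $2$-connected} if $AB\ge2$ whenever it is the sum of two curves $A$ and $B$. Non-hyperelliptic curves are understood to be irreducible. Recall that a smooth curve of genus $\ge3$ with a base point free linear series of degree $3$ is not hyperelliptic.

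\section{From the canonical map to the pencil}\label{pencil}

The aim of this section is the following result.

\begin{thm}\label{thmpencil}
Under the hypotheses of Theorem \ref{Main} a), $\Sigma$ is a cone and $S$ carries a linear pencil $|C|$ with smooth non-hyperelliptic general member and with $(C^2,KC)=(1,3)$ or $(2,4)$.
\end{thm}

\begin{proof}
Set $n=\deg\Sigma\ge2$. The general canonical curve is smooth and connected, so $|K|$ has no fixed part and its base points are simple. Let $\epsilon\colon X\to S$ be the sequence of blow-ups resolving them, let $E_i$ be the total transforms of the exceptional curves, and put $E=\sum E_i$. The morphism $\psi\colon X\to\Sigma$ is given by $M=\epsilon^*K-E$, and $M^2=3n$. Since $K_X=M+2E$, adjunction shows that
\begin{equation}\label{parity}
D^2+MD\ \text{ is even for every divisor $D$ on $X$.}
\end{equation}
If $\Sigma$ is smooth, let $R$ be a ruling of the scroll or a conic of the Veronese surface. For $D=\psi^*R$ the number $D^2+MD=3(R^2+\deg R)$ is odd, against (\ref{parity}). So $\Sigma$ is a cone.

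The rulings of $\Sigma$ induce on $X$ a linear pencil without fixed part; let $F$ be a general member. Pulling back a hyperplane through the vertex we get $M\equiv nF+Y$, where $Y\ge0$ is mapped to the vertex. Then $MY=0$, so
$$3=MF=nF^2+FY.$$
Now $F$ is nef, $n\ge 2$, and $F^2$ is odd by (\ref{parity}). Hence $F^2=1$. Two general members therefore meet transversally at a single point, so $F$ is smooth; it is also connected.

Put $C=\epsilon_*F$, $m_i=FE_i\ge0$ and $m=\sum m_i$. Then $C^2=1+\sum m_i^2$ and $KC=3+m$. As $C$ is nef and $K\equiv nC+\epsilon_*Y$, we have
$$3+m=KC\ge2C^2\ge2+2m.$$
Thus $m\le1$, and $(C^2,KC)=(1+m,3+m)$. Both $F$ and $C$ have arithmetic genus $3+m$, so $C\cong F$ is smooth. It is not hyperelliptic, because $|M|$ cuts on $F$ a base point free series of degree $3$.
\end{proof}

\section{Surfaces with a pencil such that $KC=C^2+2$}\label{common}

From here to the end of section \ref{g4} we work under the following hypothesis.

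\begin{assu}\label{assu}
$S$ is a minimal surface of general type with $p_g\ge4$, and $C$ is a general member of a linear pencil on $S$. The curve $C$ is smooth and non-hyperelliptic, $C^2=d\in\{1,2\}$ and $KC=d+2$.
\end{assu}

\begin{nota}
The curve $C$ is nef and has genus $g=d+2$. We let $x,y\in H^0(S,\OO_S(C))$ span the pencil, with $C=\{x=0\}$.
\end{nota}

We prove:

\begin{thm}\label{thmcommon}
Under assumption \ref{assu}:

i) $q=0$;

ii) if $K\not\equiv3C$, then $h^0(K-3C)=0$, $p_g=4$ and $K\equiv2C+Z$ with $Z\ge0$. Moreover $|K|$ cuts on $C$ a complete pencil, $\phi$ maps $S$ onto a quadric cone, and $\deg\phi$ is the degree of the moving part of that pencil.
\end{thm}

We shall use repeatedly that a line bundle of degree $\le2$ on $C$ has $h^0\le1$, and that for every line bundle $L$ on $S$
\begin{equation}\label{restr}
h^0(L)\le h^0(C,L|_C)+h^0(L-C),\quad\text{hence}\quad h^0(L)\le\sum_{k\ge0}h^0(C,(L-kC)|_C).
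\end{equation}
We also need two simple lemmas.

\begin{lem}\label{index}
If $\Theta$ is a curve with $C\Theta=0$, then $\Theta^2<0$ and $\Theta(K-\Theta)\ge2$. In particular, if $K-nC$ is effective and $C(K-nC)=0$, then $K\equiv nC$.
\end{lem}

\begin{proof}
The index theorem gives $\Theta^2<0$. As $K$ is nef, the even number $K\Theta-\Theta^2$ is positive. If we had $\Theta\equiv K-nC$, this number would be $nC\Theta=0$.
\end{proof}

\begin{lem}\label{cover}
Let $L$ be a line bundle with $L^2=1$ on a smooth projective surface. If $\xi,\eta\in H^0(L)$ and $u\in H^0(3L)$ have no common zero, then $(\xi^3:\xi^2\eta:\xi\eta^2:\eta^3:u)$ is a morphism of degree $3$ onto the cubic cone in $\pp^4$.
\end{lem}

\begin{proof}
The image is contained in the cone, which has degree $3$, and $(3L)^2=9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcommon}]
i) Suppose $q>0$. Since $h^1(-C)=0$, the map $H^1(\OO_S)\to H^1(\OO_C)$ is injective, so the image $A$ of $\Pic^0(S)$ in $\Pic^0(C)$ has dimension $q$. Dually, the restriction $H^0(S,\OO_S(K+C))\to H^0(C,K_C)$ has a cokernel of dimension $q$. This restriction is not zero, as $C$ is a fixed component neither of $|K|$ nor of the pencil. Hence $q<g\le4$.

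Let $N$ be a line bundle on $C$ of degree $k\le q$. We claim that $h^0(C,N+\mu)=0$ for general $\mu\in A$. Otherwise $N+A$ lies in the irreducible $k$-dimensional variety $W_k$ of effective classes, so $k=q$ and $N+A=W_k$. Then $A$ contains all differences of points of $C$, which contradicts $q<g$.

Now take $\mu\in\Pic^0(S)$ general. By Riemann--Roch and duality,
$$p_g-q=\chi(\OO_S(C))\le h^0(C+\mu)+h^0(K-C-\mu).$$
Both bundles on the right have degree $\le2$ on $C$. By (\ref{restr}) and the claim, each summand is at most $1$, and is $0$ if $q\ge2$. So either $q=1$ and $p_g\le3$, or $p_g\le q\le3$. Both are impossible.

ii) We have $h^0(K-3C)=0$, by Lemma \ref{index} if $d=1$, and because $C(K-3C)<0$ if $d=2$. The bundle $K|_C=K_C-C|_C$ has degree $g$, so $h^0(C,K|_C)=1+h^0(C,C|_C)=2$. The bundles $K-C$ and $K-2C$ have degree $\le2$ on $C$. Therefore (\ref{restr}) gives
$$4\le p_g\le2+h^0(K-C)\le3+h^0(K-2C)\le4,$$
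and equality holds throughout. So $p_g=4$, $K-2C$ has a nonzero section $z$, and $H^0(S,\OO_S(K))$ surjects onto $H^0(C,K|_C)$. Choose $w$ such that
\begin{equation}\label{basis}
H^0(S,\OO_S(K))=\langle zx^2,\ zxy,\ zy^2,\ w\rangle.
\end{equation}
Then $\phi$ maps $S$ to a quadric cone and sends distinct general members of the pencil onto distinct rulings. On $C$ it is given by $|K|_C|$, and the statement follows.
\end{proof}

\section{The pencil of genus $3$}\label{g3}

In this section $d=1$, so the pencil has a single base point $P$ and $\OO_C(C)=\OO_C(P)$.

\begin{thm}\label{I}
Under assumption \ref{assu} with $d=1$:

i) $|3C|$ defines a morphism of degree $3$ onto the cubic cone in $\pp^4$;

ii) if $K\equiv3C$, then $K^2=9$, $p_g=5$ and $\phi$ is this morphism;

iii) otherwise $p_g=4$, $6\le K^2\le8$, $\phi$ has degree $3$ onto a quadric cone, and the base locus of $|K|$ consists of $K^2-6$ simple points, possibly infinitely near.

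In all cases the general canonical curve is smooth.
\end{thm}

By (\ref{restr}), $h^0(C)=2$ and $h^0(2C)=3$. We need two lemmas. The second is a special case of \cite[(A.5)]{CFM}, and we include its proof.

\begin{lem}\label{skew}
If $K\equiv3C$, then $p_g=5$.
\end{lem}

\begin{proof}
Since $q=0$ we have $\chi(\OO_S(C))=p_g$, and $h^2(C)=h^0(2C)=3$. Thus $h^1(C)=5-p_g$, and it is enough to prove that $h^1(C)$ is even. The cup product defines an alternating form on $H^1(S,\OO_S(C))$,
$$(\alpha,\beta)\mapsto x\alpha\cup\beta\in H^2(S,\OO_S(3C))=H^2(S,\OO_S(K))\cong\C.$$
By Serre duality, its radical is the kernel of $x\colon H^1(S,\OO_S(C))\to H^1(S,\OO_S(2C))$. This kernel is the cokernel of $H^0(S,\OO_S(2C))\to H^0(C,2P)$, which vanishes because $H^0(C,2P)$ is spanned by $y^2$. So the form is nondegenerate and $h^1(C)$ is even.
\end{proof}

\begin{lem}\label{degone}
Let $\Delta$ be a $2$-connected curve with $p_a(\Delta)>0$ and let $L$ be a nef divisor with $L\Delta=1$. Then the restriction $H^0(S,\OO_S(L))\to H^0(\Delta,L|_\Delta)$ has rank at most $1$.
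\end{lem}

\begin{proof}
If $\Delta$ is reduced and irreducible, two independent sections would map it isomorphically onto $\pp^1$. Otherwise $\Delta$ has a component $\Theta$ with $L\Theta=0$. Since $h^0(\Theta,L|_\Theta)\le1$, it suffices to show that every $D\in|L|$ containing $\Theta$ contains $\Delta$. Let $A$ be the largest curve contained in both $D$ and $\Delta$, and let $B=\Delta-A$. Then $B$ and $D-A$ have no common component, so $AB\le DB\le1$. By $2$-connectedness, $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
i), ii) We have $h^0(3C)\ge5$. This is Lemma \ref{skew} if $K\equiv3C$. If not, Theorem \ref{thmcommon} gives $h^2(3C)=0$ and $\chi(\OO_S(3C))=\chi(\OO_S)=5$. As $h^0(2C)=3$, the system $|3C|$ cuts on $C$ a series of degree $3$ and positive dimension. Since $C$ is not hyperelliptic, this series is a pencil without base points. So $h^0(3C)=5$ and some section $u$ of $3C$ does not vanish at $P$. Lemma \ref{cover}, applied to $x,y,u$, gives i) and ii).

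iii) Suppose $K\not\equiv3C$. The pencil $|K|_C|$ has degree $3$, so it has no base point. By Theorem \ref{thmcommon}, $p_g=4$ and $\phi$ has degree $3$ onto a quadric cone. Write $|K|=|M|+\Phi$, where $\Phi$ is the fixed part; then $C\Phi=0$. If $n_i$ are the multiplicities of $|M|$ at its base points, including the infinitely near ones, then $M^2=6+\sum n_i^2$, and so
\begin{equation}\label{Ksq}
K^2=6+\sum n_i^2+\Phi(K-\Phi)+K\Phi.
\end{equation}
All terms are nonnegative, and $\Phi(K-\Phi)\ge2$ if $\Phi\ne0$, by Lemma \ref{index}. Thus $K^2\ge6$, and if $K^2=6$ then $|K|$ is base point free. Assume from now on that $K^2\ge7$.

{\em Claim 1: there is a curve $\Gamma\equiv3C-K$, and $K^2\le8$.}
The curve $Z\equiv K-2C$ has $CZ=1$ and $p_a(Z)=K^2-6>0$. It is $2$-connected: if $Z=A+B$, we may suppose $CA=0$, and then $AB=A(K-A)\ge2$ by Lemma \ref{index}. By Lemma \ref{degone}, some member of $|C|$ has the form $Z+\Gamma$ with $\Gamma\ge0$. Here $\Gamma\equiv3C-K$ is not zero and $C\Gamma=0$, so $K^2-9=\Gamma^2<0$.

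{\em Claim 2: $\Phi=0$.}
If not, (\ref{Ksq}) and Claim 1 force $K^2=8$ and $K\Phi=0$, and $|M|$ is base point free. Then $\Gamma^2=-1$, $K\Gamma=1$, $p_a(\Gamma)=1$ and $M\Gamma=K\Gamma-\Phi(3C-K)=1$. If $\Gamma=A+B$, then $A^2,B^2<0$ by Lemma \ref{index}, so $2AB=-1-A^2-B^2>0$. Moreover $AB=-KA-A^2$ is even. So $\Gamma$ is $2$-connected, and by Lemma \ref{degone} the sections of $M$ restrict on $\Gamma$ to multiples of a single section. As $M\Gamma>0$, that section has a zero, which is a base point of $|M|$. This is a contradiction.

Now (\ref{Ksq}) reads $\sum n_i^2=K^2-6\le2$, so all $n_i$ equal $1$. This proves iii). The last assertion follows from Bertini's theorem.
\end{proof}

\section{The pencil of genus $4$}\label{g4}

For $d=2$ the result is as follows.

\begin{thm}\label{II}
Under assumption \ref{assu} with $d=2$:

i) $K\equiv2C$, $K^2=8$, $p_g=4$, and $\phi$ has degree $3$ or $4$ onto a quadric cone;

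ii) if $\deg\phi=3$, then $|K|$ has exactly two base points, a point $P\in S$ and a point infinitely near to $P$; both are simple and the general canonical curve is smooth;

iii) if $\deg\phi=3$, then the blow-up of $S$ at $P$ has a morphism of degree $3$ onto the cubic cone in $\pp^4$.
\end{thm}

\begin{proof}
i) Theorem \ref{thmcommon} ii) applies, and $C(K-2C)=0$, so $K\equiv2C$ by Lemma \ref{index}. The pencil $|K|_C|$ has degree $4$, and its moving part has degree at least $3$ because $C$ is not hyperelliptic.

ii) We may take $z=1$ in (\ref{basis}). The base divisor of the pencil $\langle y^2,w\rangle$ on $C$ is a single reduced point $P$. Let $P+P'$ be the divisor of $y$ on $C$. If $P'\ne P$, then $w(P')\ne0$. Since $2K|_C\equiv K_C+P+P'$, the section $w^2$ then defines a differential on $C$ whose only pole is a simple pole at $P'$, against the residue theorem. So $P'=P$, and on $C$ the sections $y$ and $w$ vanish at $P$ to order exactly $2$ and $1$, respectively.

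It follows that $P$ is the only common zero of $x$ and $y$, that $x,w$ are local coordinates at $P$, and that locally $y\in(x,w^2)$. The base scheme of $|K|$ is therefore supported at $P$, with ideal $(x^2,xy,y^2,w)=(x^2,w)$. This and Bertini's theorem give ii).

iii) Subtracting from $y$ a constant multiple of $x$, we may assume that $y$ vanishes doubly at $P$. Let $\epsilon$ be the blow-up of $P$ and let $E=\{e=0\}$ be the exceptional curve. The bundle $L=\epsilon^*C-E$ has $L^2=1$, and we have sections
$$\xi=x/e,\quad\eta=y/e\ \text{ of }L,\qquad u=yw/e^3\ \text{ of }3L.$$
The curve $\xi=0$ is the strict transform of $C$. On it $e,y,w$ vanish to order $1,2,1$ at the point over $P$. So $\eta$ vanishes only at that point, and $u$ does not vanish there. We conclude by Lemma \ref{cover}.
\end{proof}

\begin{rem}
The blow-up in iii), which is also made in \cite{MP}, cannot be avoided. Since $K\equiv2C$, no divisor on $S$ has self-intersection $9$.
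\end{rem}

\section{The examples}\label{examples}

It remains to prove the following.

\begin{thm}\label{exist}
There exist surfaces of each of the types $(M_1),\dots,(M_4)$, $(N)$.
\end{thm}

Let $(x:y:u:v)$ be coordinates on $\pp(1,1,3,k)$, where $k=4$ for the types $(M)$ and $k=5$ for type $(N)$. For general $\lambda\in\C$, let $T$ be the hypersurface of degree $3k$ whose equation in the chart $x=1$ is
$$G(u,v)+\lambda(y^a+y^{3k})=0,$$
with $G$ and $a$ as in the table:
$$\begin{array}{c|l|c|c|l}
 &G&a&(\alpha,\beta)&G_0\\ \hline
(M_1)&v^3+u^4&0&&\\
(M_2)&v^3+u^4+u^2&6&(3,2)&s^3+u^2\\
(M_3)&v^3+u^4+v^2&4&(1,2)&s^2+u^4\\
(M_4)&v^3+u^4+u^3&3&(1,1)&s^3+u^3\\
(N)&v^3+u^5+3uv^2-4u^3v+(v-u^2)^2&8&(1,4)&s^2-3u^4s+3u^8
\end{array}$$
In the last two columns, $s=v$ for the types $(M)$ and $s=v-u^2+u^3$ for type $(N)$, and $G_0$ is the initial form of $G$ when $u,s$ are given the weights $\alpha,\beta$. It has weight $a$ and no multiple factor. For type $(N)$ one reads $G_0$ from the identity
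$$G=s^2+3urs+3u^2r^2+r^3,\qquad r=v-u^2=s-u^3.$$

The surface $T$ misses the two singular points of $\pp(1,1,3,k)$. So $L=\OO_T(1)$ is an ample line bundle, $L^2=1$ and $\omega_T=(2k-5)L$. As $L^2=1$, every curve of $|L|$ is reduced and irreducible, of arithmetic genus $k-1$.

\begin{lem}\label{sing}
For type $(M_1)$ the surface $T$ is smooth. For the other types its only singular point is $p=(1:0:0:0)$.
\end{lem}

\begin{proof}
The section $x=0$ is the smooth curve $v^3+u^k+\lambda y^{3k}=0$, so $T$ is smooth along it. At a singular point in the chart $x=1$, both $G$ and $c(y)=y^a+y^{3k}$ are critical. They have finitely many critical values and $\lambda$ is general, so both vanish there. Hence $y$ is a multiple root of $c$, which means $a>0$ and $y=0$, and $(u,v)$ is a singular point of the curve $G=0$.

This curve is singular only at the origin. For the types $(M)$ this is immediate from the equation. For type $(N)$, the form $G_0$ shows that at the origin there are two smooth branches with intersection number $4$. This point lowers the genus by $4$, and the curve lies in a member of $|L|$, which is irreducible of arithmetic genus $4$. So there is no other singular point.
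\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The general curve of the pencil spanned by $x$ and $y$ does not contain $p$, and it is smooth because $L^2=1$. It has genus $k-1\ge3$. The sections $x^3,y^3,u$ of $3L$ have no common zero on $T$, so they cut on this curve a base point free series of degree $3$. Thus it is not hyperelliptic. For type $(M_1)$ we have $K_T=3L$, and Theorem \ref{I} applies to $S=T$.

For the other types, blow up $p$ in the ambient space with weights $(1,\alpha,\beta)$ for the coordinates $(y,u,s)$. The strict transform $V$ of $T$ meets the exceptional plane $\pp(1,\alpha,\beta)$ in the curve
$$\Gamma=\{G_0(u,s)+\lambda y^a=0\}.$$
This curve is smooth and misses the singular points of the plane, so $V$ is smooth. The exceptional plane has discrepancy $\alpha+\beta$ and normal sheaf $\OO(-1)$, and the equation of $T$ vanishes on it to order $a$. Denoting the pull-back of $L$ again by $L$, we get
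$$\Gamma^2=-\frac{a}{\alpha\beta},\qquad K_V\equiv(2k-5)L-(a-\alpha-\beta)\Gamma.$$
Since $y$ has weight $1$, its divisor on $V$ is $R+\Gamma\equiv L$, where $R$ is an irreducible curve with $LR=1$.

{\em Types $(M_2)$, $(M_3)$, $(M_4)$.} Here $\Gamma^2=-1,-2,-3$ respectively, and
$$K_V\equiv3L-\Gamma\equiv2L+R,\qquad K_VR=3+\Gamma^2\ge0.$$
So $K_V$ is nef, and $K_V^2=9+\Gamma^2=8,7,6$. The sections $x^2y,xy^2,y^3,u$ of $3L$ vanish on $\Gamma$, so $p_g(V)\ge4$. As $L^2=1$ and $K_VL=3$, Theorem \ref{I} shows that $S=V$ has the required type.

{\em Type $(N)$.} Here $\Gamma^2=-2$ and $K_V\equiv5L-3\Gamma\equiv2L+3R$. Hence $R^2=K_VR=-1$, and $R$ can be contracted to a point of a smooth surface $S$. Since $LR=1$, the image $C$ of a general curve of the pencil is smooth and non-hyperelliptic, with $C^2=2$ and $K_S\equiv2C$. In particular $S$ is minimal of general type. The sections $x^2y^3,xy^4,y^5,y^2u$ of $5L$ vanish on $3\Gamma$, so $p_g(S)\ge4$. By Theorem \ref{II} they form a basis of the canonical sections. In the chart $x=1$ their ratios generate the field $\C(y,u)$, over which $v$ has degree $3$. So $\deg\phi=3$ and $S$ has type $(N)$.
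\end{proof}

\begin{rem}
In \cite{MP} the surfaces of type $(M_4)$ are further divided according to whether $P$ lies on $Z$. It does in the example above, where $Z=R$. For the other case, take a general linear combination of $v^3,vw^3,xw^4,x^9,y^9$ on $\pp(1,1,2,3)$, with coordinates $(x:y:w:v)$. By Bertini's theorem it defines a surface that is smooth except at $(0:0:1:0)$, where it is locally the quotient of the $(x,y)$-plane by $\pm1$. The canonical sheaf is $\OO(2)$, so $K^2=6$, and the canonical map is the projection onto $\pp(1,1,2)$, a morphism of degree $3$. On the minimal resolution, $Z$ is the $(-2)$-curve. Distinct members of $|C|$ meet it at distinct points, so $P\notin Z$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Main}]
Part b) is contained in Theorems \ref{I} and \ref{II}. For part a), Theorem \ref{thmpencil} shows that $\Sigma$ is a cone and that assumption \ref{assu} holds. Then $q=0$ by Theorem \ref{thmcommon}, and Theorems \ref{I} and \ref{II} give the invariants and the base points. For type $(M_2)$, the class $K$ is not divisible by $2$ because $KC=3$. Part c) follows from Theorems \ref{I} i), \ref{II} iii) and \ref{exist}.
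\end{proof}

\end{document}
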